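# Quantitative estimates for the forced complex Ginzburg–Landau equation and the blow-up rate of the critical norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We prove that at every interior singularity of the dissipative complex Ginzburg–Landau equation, the scale-invariant integral $\int|u(x,t)|^{n(p-1)/2}dx$ grows at least like $\log\frac1{T-t}$. The bound holds locally, at all times close to $T$, and with a constant independent of the solution. No symmetry or Type I assumption is needed. We also obtain a single exponential regularity estimate, a lower bound for the blow-up profile and an Orlicz criterion. An explicit example with a variable coefficient shows that these results are sharp. Following Barker and Popkin, we use Carleman inequalities with forcing, and we fix the range of scales before the size of the force. The new ingredients are a better than Gaussian decay estimate near the boundary of a regular ball, and a Gaussian unique continuation estimate that requires no region of regularity.*

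## 1. Introduction

This paper concerns singularities of the complex Ginzburg–Landau equation
$$\partial_tu-(1+i\alpha)\Delta u+(\delta+i\nu)|u|^{p-1}u=g(x,t,u)\tag{CGL}$$
on an open set $\Omega\subset\mathbb R^n$, $n\ge1$. Here $u$ is complex valued, $\alpha,\nu\in\mathbb R$, $\delta\ge0$ and $p>1+4/n$. The measurable term $g$ is of lower order:
$$|g(x,t,u)|\le A(1+|u|^{p'})\quad\text{for some }0\le p'<p.$$
This covers the usual linear gain, the cubic–quintic equation and bounded external forces. We put
$$\beta=\frac2{p-1},\qquad q=\frac n\beta=\frac{n(p-1)}2>2,\qquad D=n-2\beta\in(0,n).$$
When $g=0$, the rescaling
$$u_r(x,t)=r^\beta u(x_0+rx,\,t_0+r^2t)\tag{1.1}$$
preserves the equation and the $L^q$ norm.

Like the Navier–Stokes system, (CGL) has a supercritical energy inequality and in general no maximum principle. Global regularity is known for $p\le1+4/n$ and for certain ranges of the coefficients [DGL94, GV96]. Partial regularity was studied by Yan [Yan99]. Plecháč and Šverák [PS01] found self-similar singularities by combining analysis with numerics. For $\delta=0$, including the case $n=p=3$, Dahne and Figueras [DF24] gave a computer-assisted proof that such singularities exist.

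The critical norm problem asks whether the scale-invariant norm must blow up at a singularity, and at what rate. For the Navier–Stokes equations, unboundedness is due to Escauriaza, Seregin and Šverák [ESS03]. Tao [Tao21] obtained a triple logarithmic rate along a sequence of times, and Orlicz variants appear in [BP21b, BP26]. Merle and Raphaël [MR08] proved a lower bound by a power of $\log\frac1{T-t}$ for radial solutions of Schrödinger equations.

For the real focusing heat equation, blow-up of the critical norm was proved in [MS19] for Type I solutions and in [MT23] for energy supercritical exponents. Barker, Miura and Takahashi [BMT24] obtained a quadruple logarithmic rate, and a single logarithm when the weak critical norm stays bounded. They proposed extending such rates to other parabolic equations with a scaling symmetry. For (CGL) with general coefficients, we know of no earlier proof even that the critical norm is unbounded.

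Our first result settles the problem for $\delta>0$. Unless stated otherwise, the constants in Theorems 1–3 depend only on $n,p,\alpha,\delta,\nu$.

**Theorem 1.** *Let $\delta>0$. There is $c>0$ with the following property. If $u$ solves (CGL) on $\Omega\times(0,T)$ and $(x_*,T)$ is a singular point, then for every ball $B_\rho(x_*)\subset\Omega$,*
$$\liminf_{t\uparrow T}\ \frac{1}{\log\frac1{T-t}}\int_{B_\rho(x_*)}|u(x,t)|^q\,dx\ \ge\ c.$$

No initial or boundary condition is imposed. The corresponding regularity estimate involves the critical norm at one time only.

**Theorem 2.** *Let $\delta>0$. There are $C>0$ and $r_*>0$ such that every solution on $\overline{Q_r(x_0,t_0)}$ with $r\le r_*$ satisfies*
$$|u(x_0,t_0)|\le Cr^{-\beta}\exp\Big(C\int_{B_r(x_0)}|u(x,t_0)|^q\,dx\Big).$$
*The radius $r_*$ also depends on $A$ and $p'$, and $r_*=\infty$ if $g=0$. In particular, when $g=0$, solutions on $\mathbb R^n\times(0,T)$ satisfy*
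$$\|u(t)\|_{L^\infty}\le Ct^{-\frac1{p-1}}\exp\big(C\|u(t)\|_{L^q}^q\big).$$

The same method treats slightly supercritical norms and the final profile.

**Theorem 3.** *Under the assumptions of Theorem 1, the following hold.*

1. *Let $\Theta\in C^1([0,\infty))$ be nonnegative and nondecreasing, with $\int_1^\infty\Theta(\ell)\ell^{-q-1}d\ell=\infty$. Then $\int_{B_\rho(x_*)}\Theta(|u(x,t)|)\,dx\to\infty$ as $t\uparrow T$. One may take $\Theta(\ell)=\ell^q/\log(e+\ell)$.*
2. *The limit $u(x,T)=\lim_{t\uparrow T}u(x,t)$ exists for almost every $x\in\Omega$. For all small $r$,*
$$\big|\{x\in B_r(x_*):|u(x,T)|\ge cr^{-\beta}\}\big|\ge cr^n,\qquad\int_{B_r(x_*)}|u(x,T)|^2dx\le Cr^{n-2\beta}.$$

Without nonlinear damping we obtain the analogue of [ESS03].

**Theorem 4.** *Let $\delta=0$, $n\ge3$, and let $g$ be bounded. Let $u$ solve (CGL) on $\Omega\times(0,T)$, let $(x_*,T)$ be a singular point, and let $B_\rho(x_*)\subset\Omega$. Then*
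$$\limsup_{t\uparrow T}\|u(t)\|_{L^q(B_\rho(x_*))}=\infty.$$
*If $\|u(t)\|_{L^{q,\infty}(B_\rho(x_*))}\le M$ for $t$ near $T$, then the conclusions of Theorems 1 and 3 hold in $B_\rho(x_*)$, with constants that also depend on $M$.*

**Remark (sharpness and limitations).** Theorems 1–3 are proved for a bounded measurable coefficient in place of $\delta+i\nu$, provided its real part has a positive lower bound. Section 6 shows that they are sharp in this class, for every $n$ and every $p>1+4/n$.

For constant coefficients, the logarithm is attained by any singular solution with $|u|\lesssim(|x-x_*|^2+T-t)^{-\beta/2}$, such as those of [PS01, DF24]. We do not construct such solutions for constant $\delta>0$. Our constants come from compactness arguments and are not explicit. We do not treat $\delta<0$ or boundary singularities.

### 1.1. Comparison to previous literature and strategy

We start from an observation of Barker and Popkin [BP26]. A force enters a Carleman inequality multiplied by a factor that is exponentially large in the range of scales. That range can be bounded before the size of the force is specified. A subcritical force can then be made negligible by rescaling.

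We keep this order of choices. Our force absorbs the term $g$, and we regard the values of $u$ at the final time as a second small error. The outcome is Proposition 3.1: smallness on one time slice implies regularity. Summing over scales at a fixed time, as in [MR08, Tao21, BP21a], then gives the theorems.

To obtain a single logarithm, the range of scales must not depend on the critical norm. We therefore cannot use the annuli of regularity of [Tao21, BP26] or the slices of regularity of [BMT24], since these are found by pigeonholing that norm. The Giga–Kohn monotonicity formula used in [MS19, MT23] is also unavailable. We use instead the universal local energy bounds produced by the damping, together with two estimates.

The first concerns a solution that is bounded in the unit ball and vanishes at time $0$. At distance $d$ from the boundary and at times in $[-\tau,0]$, we show that
$$|u|\le\exp(-c\,d^\kappa/\tau)\qquad\text{for some }\kappa<2.\tag{1.2}$$
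Subquadratic weights go back to the half-space inequality of [ESS03]. Here dispersion creates an indefinite term, which we control by taking $\kappa$ close to $2$. Carleman inequalities for this operator with other weights were used in control theory [Fu09, RZ09].

The second estimate says that smallness of size
$$\exp(-Cd^2/\tau)\tag{1.3}$$
propagates over a distance comparable to $d$ and forces regularity there. No regularity is assumed along the way. We prove this by advancing a curved front in small steps. A Carleman inequality gives decay behind the front, and compactness gives regularity just ahead of it.

For small $d$, the bound (1.2) is stronger than (1.3). Applying both near the point where a regular ball touches the singular set gives a contradiction.

### 1.2. Outline of the paper

Section 2 proves the local estimates and the Carleman inequalities. Section 3 proves the one-slice estimate and Theorem 2. Theorem 1 is proved in Section 4, and Theorems 3 and 4 in Section 5. Section 6 contains the example.

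### 1.3. Notation and definitions

We write $Q_r(x,t)=B_r(x)\times(t-r^2,t)$, and we omit the centre when it is the origin. We set
$$L=\partial_t-(1+i\alpha)\Delta.$$
The symbol $\nabla$ denotes the spatial gradient. The space $W^{2,1}_2$ consists of functions with $w,\nabla w,\nabla^2w,\partial_tw\in L^2$.

A *solution* is a continuous distributional solution. A point $(x_*,T)$ with $x_*\in\Omega$ is *singular* if $u$ is unbounded on $Q_r(x_*,T)$ for all small $r$.

**Definition 1.1.** Fix $K\ge1$. A continuous function $u$ on $\overline B\times[t_1,t_2]$, where $B$ is a ball, is *admissible with force $F$* if
$$Lu=\gamma|u|^{p-1}u+F,$$
where $\gamma$ and $F$ are bounded and measurable, $|\gamma|\le K$, and one of the following holds:

- **(A)** $\operatorname{Re}\gamma\le-1/K$;
- **(B)** $n\ge3$, $\operatorname{Re}\gamma\le0$ and $\sup_t\|u(t)\|_{L^{q,\infty}(B)}\le K$.

The rescaling (1.1) preserves admissibility and multiplies $\|F\|_\infty$ by $r^{\beta+2}$. From now on, constants depend only on $n,p,\alpha,K$ unless we say otherwise.

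Solutions of (CGL) with $\delta>0$ satisfy (A). To see this, choose $m$ so that $A(1+\ell^{p'})\le\delta\ell^p/2$ for $\ell\ge m$, and set
$$F=g\,\mathbf 1_{\{|u|\le m\}},\qquad\gamma=-(\delta+i\nu)+\frac{g\,\mathbf 1_{\{|u|>m\}}}{|u|^{p-1}u}.$$
Then $K$ depends only on $\delta$ and $\nu$, and $F$ is bounded.

We use the standard interior estimate for constant coefficient parabolic systems [Sol65]. If $w\in L^2(Q_1)$ and $Lw\in L^\infty(Q_1)$, then $w\in W^{2,1}_2(Q_{1/2})$ and
$$\sup_{Q_{1/2}}|w|+\sup_{Q_{1/2}}\frac{|w(x,t)-w(y,s)|}{|x-y|+|t-s|^{1/2}}\le C\big(\|w\|_{L^2(Q_1)}+\|Lw\|_{L^\infty(Q_1)}\big).\tag{1.4}$$

## 2. Ingredients for the proof of the main quantitative estimate

### 2.1. Energy bounds and $\varepsilon$-regularity with forcing

The first lemma is a bound of Keller–Osserman type. It is the only place where (A) or (B) is used directly.

**Lemma 2.1.** *If $u$ is admissible on $\overline{Q_1}$ and $\|F\|_\infty\le1$, then*
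$$\sup_{-1/4\le t\le0}\int_{B_{1/2}}|u|^2dx+\int_{Q_{1/2}}\big(|\nabla u|^2+|u|^{p+1}\big)\le C\min\Big\{1,\ \int_{Q_1}|u|^2+\|F\|_\infty^2\Big\}.$$

*Proof.* Let $0\le\chi_0\le1$ be smooth, equal to $1$ on $Q_{1/2}$, and zero near the parabolic boundary of $Q_1$. Put $\chi=\chi_0^{(p+1)/(p-1)}$. Then $\chi^2+\chi|\chi_t|+|\nabla\chi|^2\le C\chi^{4/(p+1)}$. Testing the equation with $\chi^2\bar u$ and taking real parts gives
$$\sup_t\int\chi^2|u|^2dx+\iint\chi^2\big(|\nabla u|^2-\operatorname{Re}\gamma\,|u|^{p+1}\big)\le C\iint\chi^{\frac4{p+1}}|u|^2+C\|F\|_\infty^2.$$

In case (A), this is already the bound by $\int_{Q_1}|u|^2+\|F\|_\infty^2$. The universal bound follows from Young's inequality, because $\chi^{4/(p+1)}|u|^2=(\chi^2|u|^{p+1})^{2/(p+1)}$.

In case (B), we have $\int_{Q_1}|u|^2\le C$ because $q>2$. Hölder's and Sobolev's inequalities in Lorentz spaces [Tar98] give
$$\int\chi^2|u|^{p+1}dx\le C\big\||u|^{p-1}\big\|_{L^{n/2,\infty}}\|\chi u\|^2_{L^{2n/(n-2),2}}\le C\|\nabla(\chi u)\|_{L^2}^2.$$
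This controls the remaining term. $\square$

For $z=(x,t)$, define the scale-invariant quantity
$$\Phi(u;z,r)=r^{2\beta-n-2}\int_{Q_r(z)}|u|^2.$$
The next proof combines Lin's compactness method [Lin98] with the usual point-picking argument; compare [Yan99].

**Lemma 2.2.** *There is $\varepsilon_0>0$ such that, if $u$ is admissible on $\overline{Q_r(z)}$ and*
$$\Psi(z,r):=\Phi(u;z,r)+\big(r^{\beta+2}\|F\|_\infty\big)^2\le\varepsilon_0,$$
*then $|u|\le r^{-\beta}$ on $\overline{Q_{r/2}(z)}$.*

*Proof.* **Step 1: smallness passes to smaller scales.** We claim that there are $\theta\in(0,1/4)$ and $\varepsilon_1>0$ such that $\Psi(z,r)\le\varepsilon_1$ implies $\Psi(z,\theta r)\le\Psi(z,r)$.

Fix $\theta$ and suppose that no $\varepsilon_1$ works. After rescaling, we obtain $u_j$ with $0<e_j^2:=\Psi_j(0,1)\to0$ and $\Psi_j(0,\theta)>e_j^2$. By Lemma 2.1, $v_j=u_j/e_j$ is bounded in $L^2_tH^1_x(Q_{1/2})$, and
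$$\|Lv_j-F_j/e_j\|_{L^{(p+1)/p}(Q_{1/2})}\le Ce_j^{\frac{p-1}{p+1}}\to0.$$
By the Aubin–Lions lemma, a subsequence converges in $L^2(Q_{1/2})$ to some $v$ with $\|v\|_{L^2}\le1$ and $|Lv|\le1$. By (1.4), $|v|\le C$ on $Q_{1/4}$. Hence $\limsup_j\Psi_j(0,\theta)/e_j^2\le C\theta^{2\beta}$, which is a contradiction for small $\theta$.

**Step 2: boundedness.** Rescale so that $z=0$ and $r=1$. If $\varepsilon_0$ is small, iterating Step 1 gives
$$\Psi(z',r')\le C\varepsilon_0\qquad\text{for }z'\in\overline{Q_{3/4}},\ 0<r'\le\tfrac14.\tag{2.1}$$
Suppose that $|u|>1$ somewhere in $\overline{Q_{1/2}}$. Let $d(x,t)=\min\{\frac34-|x|,(\frac9{16}+t)^{1/2}\}$, and let $z_0$ maximise $d^\beta|u|$ on $\overline{Q_{3/4}}$. The maximum exceeds $4^{-\beta}$, so
$$r_0:=\tfrac18|u(z_0)|^{-1/\beta}<\tfrac12d(z_0).$$
On $Q_{r_0}(z_0)$ we have $d\ge d(z_0)/2$, and therefore $|u|\le2^\beta|u(z_0)|$.

The rescaled function $w=u_{r_0}$ centred at $z_0$ thus satisfies $|w|\le1$ and $|Lw|\le K+1$ on $Q_1$, with $|w(0)|=8^{-\beta}$. By (1.4), $|w|\ge8^{-\beta}/2$ on a cylinder $Q_c$ of fixed size. This contradicts (2.1) for small $\varepsilon_0$. $\square$

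**Corollary 2.3.** *There is $\sigma\in(0,1/4)$ with the following property. Let $u$ be admissible on $\overline{Q_{2r}(x,t)}$, with $r^{\beta+2}\|F\|_\infty\le\sigma$ and*
$$|u|\le\sigma r^{-\beta}\quad\text{on }B_r(x)\times[t-r^2,t-\sigma r^2].$$
*Then $|u|\le r^{-\beta}$ on $\overline{Q_{r/2}(x,t)}$.*

*Proof.* By Lemma 2.1, the times in $[t-\sigma r^2,t]$ contribute at most $C\sigma$ to $\Phi(u;(x,t),r)$. The other times contribute at most $C\sigma^2$. Now apply Lemma 2.2. $\square$

**Lemma 2.4.** *Let $u_j$ be admissible on $\overline B\times[t_1,t_2]$, with $\|F_j\|_\infty\to0$. A subsequence converges in $L^2$ on compact subsets of $G=B\times(t_1,t_2]$. The limit $U$ lies in $L^{p+1}$ on such subsets and satisfies $|LU|\le K|U|^p$. Moreover, if $\overline{Q_r(z)}\subset G$, then along this subsequence*
$$\limsup_j\|u_j\|_{L^\infty(Q_{r/2}(z))}=\infty\quad\Longrightarrow\quad\int_{Q_r(z)}|U|^{p+1}\ge cr^D.\tag{2.2}$$

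*Proof.* Convergence follows from Lemma 2.1 and the Aubin–Lions lemma. By interpolation it also holds locally in $L^p$, and this gives the differential inequality.

If the left side of (2.2) holds, Lemma 2.2 forces $\Phi(U;z,r)\ge\varepsilon_0$. Hölder's inequality and the identity $\beta(p+1)=2\beta+2$ give the conclusion. $\square$

### 2.2. Carleman inequalities with forcing

Write $(1+i\alpha)^{-1}=a+ib$, so that $0<a\le1$ and $b^2=\alpha^2a^2$. For a smooth real weight $\phi$, set
$$P_\phi v=(a+ib)\,e^\phi L(e^{-\phi}v).$$
In this subsection, integrals and norms are taken over space-time.

**Lemma 2.5.** *Let $\phi$ and $m>0$ be smooth on an open set $O\subset\mathbb R^{n+1}$, and let $v\in W^{2,1}_2$ have compact support in $O$. Let $H$ be the Hessian of $\phi$ in the variables $(x,t)$. Put $X=(2\nabla\phi,a)$ and $Y=(2i\nabla v,bv)$. Then*
$$\|P_\phi v\|_2^2\ge\int H(X,X)|v|^2+H(Y,\overline Y)-\Delta^2\phi\,|v|^2.\tag{2.3}$$
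*Moreover, with $C=C(\alpha)$,*
$$\int m^2|\nabla v|^2\le C\int\Big(m^2\big(|\nabla\phi|^2+|\phi_t|\big)+|\nabla m|^2+m|m_t|\Big)|v|^2+C\int m^2|v||P_\phi v|.\tag{2.4}$$

*Proof.* By density we may take $v$ smooth. We have $P_\phi=\mathcal S+\mathcal A$, where
$$\mathcal S=ib\,\partial_t-\Delta-|\nabla\phi|^2-a\phi_t,\qquad\mathcal A=a\,\partial_t+2\nabla\phi\cdot\nabla+\Delta\phi-ib\phi_t$$
are symmetric and skew-symmetric respectively. Hence $\|P_\phi v\|_2^2\ge\langle[\mathcal S,\mathcal A]v,v\rangle$. A direct computation gives
$$\begin{aligned}[\mathcal S,\mathcal A]={}&-4\operatorname{div}(\nabla^2\phi\,\nabla\,\cdot)-\Delta^2\phi+2ib\,(2\nabla\phi_t\cdot\nabla+\Delta\phi_t)\\&+4\nabla^2\phi(\nabla\phi,\nabla\phi)+4a\nabla\phi\cdot\nabla\phi_t+(a^2+b^2)\phi_{tt}.\end{aligned}$$
The quadratic form of the third term is $-4b\int\operatorname{Im}(\bar v\,\nabla\phi_t\cdot\nabla v)$. Collecting terms gives (2.3).

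For (2.4), multiply
$$(1+i\alpha)P_\phi v=v_t-\phi_tv-(1+i\alpha)(\nabla-\nabla\phi)\cdot(\nabla-\nabla\phi)v$$
by $m^2\bar v$. Then integrate by parts, take real parts and use Young's inequality. $\square$

Our first application is the estimate (1.2).

**Proposition 2.6.** *There are $\kappa\in(1,2)$ and $c_0>0$, depending only on $n$ and $\alpha$, with the following property. Let $w\in W^{2,1}_2(B_1\times(-t_0,0))$ be Lipschitz in the parabolic metric. Assume that $w(\cdot,0)=0$ and that $|Lw|\le M|w|$ for some $M\ge1$. Then, for each $\varepsilon\in(0,1/2)$ and all sufficiently small $\tau>0$,*
$$|w|\le\exp(-c_0\varepsilon^\kappa/\tau)\qquad\text{on }\overline{B_{1-\varepsilon}}\times[-\tau,0].$$

*Proof.* **Step 1: the weight.** Define $\kappa$ by $\frac\kappa{\kappa-1}=2+\frac1{1+\alpha^2}$. Then
$$1<\kappa<2,\qquad\frac{\kappa}{\kappa-1}\,b^2\le2b^2+a^2.\tag{2.5}$$
For a small $\mu>0$, put
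$$\psi=\mu(1-|x|^2)^\kappa,\qquad s=\tau-t,\qquad\phi=\psi/s.$$
In $B_1$ we have
$$\nabla^2\psi\ge\frac{\kappa-1}{\kappa\psi}\nabla\psi\otimes\nabla\psi-4\mu I.$$
The Hessian terms in (2.3) equal
$$\frac4s\nabla^2\psi(\nabla v,\nabla\bar v)-\frac{4b}{s^2}\operatorname{Im}(\bar v\nabla\psi\cdot\nabla v)+\frac{|v|^2}{s^3}\Big(4\nabla^2\psi(\nabla\psi,\nabla\psi)+4a|\nabla\psi|^2+2(a^2+b^2)\psi\Big).$$
With $y=|\nabla\psi\cdot\nabla v|$, completing the square gives
$$\frac{4(\kappa-1)}{\kappa\psi s}y^2-\frac{4|b|}{s^2}y|v|\ge-\frac{\kappa b^2}{\kappa-1}\,\frac{\psi|v|^2}{s^3}.$$
By (2.5), it follows that
$$\|P_\phi v\|_2^2\ge\int\frac{a^2\psi+(4a-16\mu)|\nabla\psi|^2}{s^3}|v|^2-16\mu\int\frac{|\nabla v|^2}s-\int\frac{|\Delta^2\psi|}s|v|^2.$$
Next, (2.4) with $m=s^{-1/2}$ gives
$$\int\frac{|\nabla v|^2}s\le C\int\Big(\frac{\psi+|\nabla\psi|^2}{s^3}+\frac1{s^2}\Big)|v|^2+\|P_\phi v\|_2^2.$$
Fixing $\mu=\mu(n,\alpha)$ small, we obtain
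$$2\|P_\phi v\|_2^2\ge\int\Big(\frac{a^2\psi}{2s^3}-\frac C{s^2}-\frac{|\Delta^2\psi|}s\Big)|v|^2.$$
On $\{1-|x|^2>\varepsilon/16\}$, the function $\psi$ is bounded below and $\Delta^2\psi$ is bounded. So there is $\tau_1\in(0,t_0)$, independent of $\tau$, such that
$$2M\|e^\phi W\|_2\le\|e^\phi LW\|_2\tag{2.6}$$
for all $W\in W_2^{2,1}$ with compact support in $\{1-|x|^2>\varepsilon/16,\ 0<s<\tau_1\}$.

**Step 2: cutting off.** Extend $w$ by zero to $t>0$. The extension is in $W_2^{2,1}$ because $w(\cdot,0)=0$. Choose a smooth cutoff $\chi$ supported in $\{1-|x|^2>\varepsilon/16,\ t>-\tau_1/2\}$ and equal to $1$ on $\{1-|x|^2\ge\varepsilon/8,\ t\ge-\tau_1/4\}$.

For $\tau<\tau_1/8$, apply (2.6) to $W=\chi w$ and absorb the term $\chi Lw$. The commutator $[L,\chi]w$ is bounded, and on its support
$$\phi\le\mu(\varepsilon/8)^\kappa/\tau+4\mu/\tau_1.$$
On $B_{1-\varepsilon/2}\times(-2\tau,0)$ we have $\chi=1$ and $\phi\ge\mu(\varepsilon/2)^\kappa/(3\tau)$. Since $\frac13-4^{-\kappa}\ge\frac1{12}$, we conclude that
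$$\int_{B_{1-\varepsilon/2}\times(-2\tau,0)}|w|^2\le C'\exp\Big(-\frac{\mu\varepsilon^\kappa}{24\tau}\Big),$$
with $C'$ independent of $\tau$.

Let $z\in\overline{B_{1-\varepsilon}}\times[-\tau,0]$, and suppose that $\sqrt\tau\le\varepsilon/2$. By the Lipschitz bound, the last integral is at least
$$c'|w(z)|^2\min\{|w(z)|,\sqrt\tau\}^{n+2},$$
with $c'>0$ independent of $\tau$. The claim follows for small $\tau$, with $c_0=\mu/(25(n+4))$. $\square$

The second application gives decay behind a curved front. It is important that the constants do not depend on the size of the front. For this reason we convexify the weight near the front and localise it around the point being estimated.

**Proposition 2.7.** *For each $K\ge1$ there are $C_0,C_1\ge1$, depending only on $n,\alpha,K$, with the following property. Let $R\ge1$, $s\in[R,10R]$ and $\theta\in(0,1]$, and set*
$$h(x,t)=s-(|x|^2+\theta^2t^2)^{1/2},\qquad\mathcal D=\{h>1\}.$$
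*Let $w$ be continuous on $\mathcal D$, and assume that*
$$|w|\le1\quad\text{and}\quad|Lw|\le Kh^{-2}|w|+e^{-C_0R}\quad\text{in }\mathcal D,$$
$$|w|\le e^{-C_0R}\quad\text{in }\mathcal D\cap\{|x|<R\}.$$
*Then $|w|\le C_1e^{-h/(n+4)}$ in $\mathcal D$.*

*Proof.* **Step 1: the weight.** We will choose $\lambda\ge800$ first and $\ell_0\ge80$ afterwards. In this step, $c$ and $C$ do not depend on these two parameters. Let
$$O=\{h>\ell_0,\ |x|>R/2\}.$$
The function $h$ is $1$-Lipschitz in $(x,t)$. In $O$ we have $|\nabla h|\ge1/20$, and the space-time derivatives of $h$ of order $k\le4$ are bounded by $CR^{1-k}$.

Take $\phi=f(h)$, where
$$f(h)=R(e^{\lambda h/R}-1)-\sqrt h.$$
For $1\le h\le10R$, we have
$$h\le f\le C_\lambda h,\qquad\tfrac\lambda2\le f'\le C_\lambda,\qquad\max\Big\{\frac{\lambda f'}R,\frac{h^{-3/2}}4\Big\}\le f''\le\frac{C_\lambda}h,$$
and $|f^{(k)}|\le C_\lambda h^{2-k}f''$ for $k=3,4$. In particular, $|\Delta^2\phi|\le C_\lambda h^{-2}f''$ in $O$.

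Writing $\partial$ for the space-time gradient, we have $H=f''\,\partial h\otimes\partial h+f'\partial^2h$. Also
$$X\cdot\partial h=2f'|\nabla h|^2+ah_t\ge f'/400.$$
Since $f'/R\le f''/\lambda$, inequality (2.3) gives
$$\|P_\phi v\|_2^2\ge\Big(c-\frac C\lambda-\frac{C_\lambda}{\ell_0^2}\Big)\int f''f'^2|v|^2-\frac C\lambda\int f''|\nabla v|^2.$$
When $\ell_0$ is large in terms of $\lambda$, the function $m=\sqrt{f''(h)}$ satisfies $m\le1$ and $|\partial m|\le m$. So (2.4) gives
$$\int f''|\nabla v|^2\le C\int f''f'^2|v|^2+C\|P_\phi v\|_2^2.$$
Fix $\lambda$ large and combine these two inequalities. For all large $\ell_0$ and all $W\in W^{2,1}_2$ with compact support in $O$, we obtain
$$\int h^{-3/2}e^{2\phi}\big(|W|^2+|\nabla W|^2\big)\le C_*\int e^{2\phi}|LW|^2,\tag{2.7}$$
where $C_*$ is independent of $\ell_0,R,s,\theta$.

**Step 2: localisation.** Fix $z_*=(x_*,t_*)\in\mathcal D$ and put $\ell=h(z_*)$. The conclusion is immediate if $\ell<\ell_0+4$, by taking $C_1$ large. It is also immediate if $|x_*|<R$, by taking $C_0\ge10$. Assume that neither holds. Then $R\ge8$.

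Set
$$\varrho=(\ell^2+|z-z_*|^2)^{1/2},\qquad\omega=\varrho^{-n-1},$$
where $|\cdot|$ is the Euclidean norm on $\mathbb R^{n+1}$. Note that $h\le2\varrho$.

Choose $\chi\in C_c^\infty(O)$ equal to $1$ on $\{h\ge\ell_0+2,\ |x|\ge3R/4\}$, with uniformly bounded first and second derivatives. For $W=\omega\chi w$ we have
$$|LW|\le Ch^{-1}\big(|W|+|\nabla W|\big)+\omega\big(e^{-C_0R}+|[L,\chi]w|\big).$$
Since $h^{-2}\le\ell_0^{-1/2}h^{-3/2}$ in $O$, the first term is absorbed in (2.7) once $\ell_0$ is large. We now fix $\ell_0$.

By (1.4), $|[L,\chi]w|\le C$ on $\{h\le\ell_0+2\}$, where $\phi\le C$. On the rest of its support we have $|x|\le3R/4$, so $|[L,\chi]w|\le Ce^{-C_0R}$ there. Finally, $\phi\le C_0R$ throughout $O$ if $C_0\ge10C_\lambda$.

This choice of $C_0$ compensates for the amplification of the force. The remaining terms on the right of (2.7) are therefore at most $C\int\omega^2\le C$.

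On $Q_1(z_*)$ we have $\chi=1$, $\omega\ge c\ell^{-n-1}$ and $\phi\ge\ell-2$. Hence
$$\int_{Q_1(z_*)}|w|^2\le C\ell^{2n+4}e^{-2\ell}\le Ce^{-\ell}.$$
By (1.4), $w$ is uniformly Lipschitz on $Q_1(z_*)$ in the parabolic metric. Thus $|w(z_*)|^{n+4}\le C\int_{Q_1(z_*)}|w|^2$, which completes the proof. $\square$

Ordinary unique continuation is a limiting case.

**Corollary 2.8.** *Let $I$ be an open interval. Let $w$ be bounded and continuous on $B_{3r}(x_1)\times I$, with $|Lw|\le M|w|$. If $w=0$ on $B_r(x_1)\times I$, then $w=0$ on $B_{2r}(x_1)\times I$.*

*Proof.* Normalise so that $|w|\le1$, and fix $t_0\in I$. For large $R$, apply Proposition 2.7 to
$$w(x_1+rx/R,\ t_0+r^2t/R^2),$$
with $s=3R$, $\theta=1$ and $K=1+9Mr^2$. This gives $|w(x,t_0)|\le C_1e^{-R/(n+4)}$ for $x\in B_{2r}(x_1)$. Let $R\to\infty$. $\square$

### 2.3. Propagation of smallness without a region of regularity

**Lemma 2.9.** *There is $\eta_1\in(0,1)$ with the following property. Let $u$ be admissible on $\overline{B_{40r}(x')}\times[t-4r^2,t]$. Assume that $r^{\beta+2}\|F\|_\infty\le\eta_1$ and that*
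$$|u|\le\eta_1r^{-\beta}\quad\text{on }B_r(x')\times[t-4r^2,t].$$
*Then $|u(x,t)|\le r^{-\beta}$ for $|x-x'|\le30r$.*

*Proof.* Normalise so that $r=1$ and $(x',t)=0$. Suppose that $u_j$ is a counterexample with $\eta_1=1/j$. Lemma 2.4 gives a limit $U$ that vanishes on $B_1\times(-4,0)$. It suffices to prove that $U=0$ almost everywhere on $B_{35}\times(-4,0)$, because Lemma 2.2 then yields a contradiction.

Let $\Sigma$ be the relatively closed set of points in $B_{40}\times(-4,0)$ near which $U$ is not essentially bounded. Outside $\Sigma$, the function $U$ is continuous and locally satisfies $|LU|\le M|U|$.

Fix $G'=\overline{B_{35}}\times[t_1,t_2]$ with $-4<t_1<t_2<0$. For $z=(x,t)$, write $P_\rho(z)=B_\rho(x)\times(t-\rho^2,t+\rho^2)$. If $z\in\Sigma\cap G'$ and $\rho$ is small, then $Q_{\rho/2}(x,t+\rho^2/8)$ is a neighbourhood of $z$. So (2.2) gives
$$\int_{P_\rho(z)}|U|^{p+1}\ge c\rho^D.$$
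Taking a maximal disjoint family, we cover $\Sigma\cap G'$ by $O(\rho^{-D})$ cylinders $P_{2\rho}(z_i)$. Their centres satisfy $|x_i|\ge1$.

The points $(x,t)\in G'$ for which the segment $[0,x]\times\{t\}$ meets one given cylinder form a set of measure $O(\rho^{n-1}\rho^2)$. The total over all cylinders is $O(\rho^{n+1-D})$, which tends to zero with $\rho$. Hence, for almost every $(x,t)\in G'$, this segment avoids $\Sigma$.

The function $U$ is bounded in a space-time neighbourhood of such a segment. Finitely many applications of Corollary 2.8 along the segment give $U(x,t)=0$. $\square$

We can now prove the estimate associated with (1.3).

**Proposition 2.10.** *There is $C_2\ge1$ with the following property. Let $d,\tau>0$ satisfy $d^2\ge C_2\tau$, and let $u$ be admissible on $\overline{B_{20d}(x_1)}\times[t_0-\tau,t_0+\tau]$. Assume that*
$$d^{\beta+2}\|F\|_\infty\le e^{-C_2d^2/\tau},\qquad d^\beta|u|\le e^{-C_2d^2/\tau}\ \text{ on }\overline{B_{2d}(x_1)}\times[t_0-\tau,t_0+\tau].$$
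*Then $|u(x,t_0)|\le d^{-\beta}$ for $|x-x_1|\le8d$.*

*Proof.* **Step 1: rescaling.** Let $C_0,C_1$ be given by Proposition 2.7. Fix $r\ge3$ such that
$$C_1e^{-\ell/(n+4)}\le\eta_1(\ell+1)^{-\beta}\qquad\text{for all }\ell\ge r-1.\tag{2.8}$$
Put $\theta=1/(4r)$ and $R=20d^2/(\theta\tau)$. Rescale by the factor $d/R$ about $(x_1,t_0)$.

If $C_2$ is large, then $R$ is as large as we wish. The rescaled function, still denoted by $u$, is admissible on $\overline{B_{20R}}\times[-20R/\theta,20R/\theta]$ and satisfies
$$\|F\|_\infty\le e^{-C_0R},\qquad|u|\le e^{-C_0R}\ \text{ for }|x|\le2R.\tag{2.9}$$
We must show that $|u(x,0)|\le R^{-\beta}$ for $|x|\le8R$.

**Step 2: advancing the front.** Let $N(x,t)=(|x|^2+\theta^2t^2)^{1/2}$ and $h_s=s-N$. Consider the statement
$$|u|\le h_s^{-\beta}\quad\text{on }\{h_s>1\}.\tag{$\mathrm I_s$}$$
For large $R$, it holds at $s=2R$ by (2.9). We show that $(\mathrm I_s)$ implies $(\mathrm I_{s+1})$ whenever $2R\le s\le10R$.

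Under $(\mathrm I_s)$, we have $|u|\le1$ and $|Lu|\le Kh_s^{-2}|u|+e^{-C_0R}$ on $\{h_s>1\}$. Proposition 2.7 and (2.8) give
$$|u|\le\eta_1(h_s+1)^{-\beta}\qquad\text{on }\{h_s\ge r-1\}.\tag{2.10}$$
This proves $(\mathrm I_{s+1})$ on that set. It remains to show that $|u(x,t)|\le r^{-\beta}$ when $0<h_s(x,t)<r-1$. If $|x|\le2R$, this follows from (2.9).

If $|x|>2R$, put $x'=x-30r\,x/|x|$. For $R\ge30r$,
$$N(x,t)-N(x',t)=\frac{30r(2|x|-30r)}{N(x,t)+N(x',t)}\ge\frac{60rR}{20R}=3r.$$
Consequently, on $B_r(x')\times[t-4r^2,t]$ we have
$$h_s>3r-r-4\theta r^2=r.$$
By (2.10), $|u|\le\eta_1r^{-\beta}$ on this cylinder. For large $R$, the larger cylinder in Lemma 2.9 lies in the domain of $u$, and $r^{\beta+2}e^{-C_0R}\le\eta_1$. That lemma gives $|u(x,t)|\le r^{-\beta}$, as required.

By induction, $(\mathrm I_s)$ holds for some $s\ge9R$. Since $h_s(x,0)\ge R$ for $|x|\le8R$, the proof is complete. $\square$

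## 3. Proof of the main quantitative estimate

**Proposition 3.1.** *There is $\eta\in(0,1/4)$ with the following property. Let $u$ be admissible on $\overline{Q_r(x_0,t_0)}$, with $r^{\beta+2}\|F\|_\infty\le\eta$. If*
$$\big|\{x\in B_r(x_0):|u(x,t_0)|>\eta r^{-\beta}\}\big|\le\eta r^n,$$
*then $|u|\le(\eta r)^{-\beta}$ on $\overline{Q_{\eta r}(x_0,t_0)}$.*

*Proof.* Normalise so that $r=1$ and $(x_0,t_0)=0$. Suppose that $u_j$ is a counterexample with $\eta=1/j$. Then
$$\|F_j\|_\infty\to0,\qquad u_j(\cdot,0)\to0\text{ in measure},\qquad\|u_j\|_{L^\infty(Q_{1/j})}>j^\beta.$$
Pass to a subsequence with limit $U$ as in Lemma 2.4.

**Step 1: a regular ball touching the singular set.** Let $S$ be the set of $x\in B_1$ such that
$$\limsup_j\|u_j\|_{L^\infty(Q_r(x,0))}=\infty\qquad\text{for every small }r.$$
This set is relatively closed and contains $0$. By (2.2), each compact subset of $S$ is covered by $O(r^{-D})$ balls of radius $2r$. Since $D<n$, the set $S$ has measure zero.

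Choose $\bar x\notin S$ with $|\bar x|<1/100$. Let $y\in S$ be a nearest point to $\bar x$, and put $\rho=|y-\bar x|\in(0,1/100)$.

**Step 2: decay near the touching point.** With $\sigma$ from Corollary 2.3, fix $\varepsilon\in(0,1/8)$ so small that
$$\frac{c_0}4\,\varepsilon^{\kappa-2}\ge\frac{2C_2}\sigma.\tag{3.1}$$
This is possible because $\kappa<2$. Put $d=\varepsilon\rho$ and $\rho'=(1-\varepsilon)\rho$.

The closed ball $\overline{B_{\rho'}(\bar x)}$ avoids $S$. So the $u_j$ are uniformly bounded on a slightly larger ball, over some time interval ending at $0$. By (1.4), they converge uniformly to $U$ on $\overline{B_{\rho'}(\bar x)}\times[-t_1,0]$ for some $t_1>0$.

On this cylinder, $U$ belongs to $W^{2,1}_2$ and is Lipschitz in the parabolic metric. It satisfies $|LU|\le M|U|$ for some $M$, and $U(\cdot,0)=0$.

Apply Proposition 2.6 after rescaling by $\rho'$. Using $\rho'^2\ge\rho^2/2$, $(1-\varepsilon)\rho'\ge\rho-2d$ and (3.1), we obtain, for all small $r$,
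$$|U|\le\exp\Big(-\frac{c_0\varepsilon^\kappa\rho^2}{4r^2}\Big)\le\exp\Big(-\frac{2C_2d^2}{\sigma r^2}\Big)\quad\text{on }\overline{B_{\rho-2d}(\bar x)}\times[-2r^2,0].\tag{3.2}$$
Fix such an $r$ with $r\le d$, $d^2\ge C_2\sigma r^2$ and $d^{-\beta}\le\sigma r^{-\beta}$. Put $\tau=\sigma r^2$.

**Step 3: discarding the force and reaching the touching point.** All scales are now fixed. By (3.2), for all large $j$,
$$\|F_j\|_\infty\le e^{-C_2d^2/\tau},\qquad|u_j|\le e^{-C_2d^2/\tau}\ \text{ on }\overline{B_{\rho-2d}(\bar x)}\times[-2r^2,0].$$
Let $x_1$ be the point on the segment $[\bar x,y]$ at distance $4d$ from $y$. Then
$$B_{2d}(x_1)\subset B_{\rho-2d}(\bar x),\qquad B_d(y)\subset B_{8d}(x_1),\qquad\overline{B_{20d}(x_1)}\subset B_1.$$
For each $t\in[-r^2,-\sigma r^2]$, the interval $[t-\tau,t+\tau]$ lies in $[-2r^2,0]$. Since $d\le1$, Proposition 2.10 applies at $(x_1,t)$. It gives
$$|u_j|\le d^{-\beta}\le\sigma r^{-\beta}\qquad\text{on }B_r(y)\times[-r^2,-\sigma r^2].$$
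By Corollary 2.3, $|u_j|\le r^{-\beta}$ on $Q_{r/2}(y,0)$ for all large $j$. This contradicts $y\in S$. $\square$

*Proof of Theorem 2.* Define $r_*$ by $r_*^{\beta+2}\|F\|_\infty=\eta$, using the bound for $F$ from Section 1.3. Let $r\le r_*$ and $m=|u(x_0,t_0)|$. We may assume that $m>(\eta r)^{-\beta}$.

For every $r'\le r$ with $(\eta r')^{-\beta}<m$, the conclusion of Proposition 3.1 fails at scale $r'$. Its hypothesis on the time slice must therefore fail too. Writing $\ell=\eta r'^{-\beta}$, we obtain
$$\big|\{x\in B_r(x_0):|u(x,t_0)|>\ell\}\big|\ge\eta^{1+q}\ell^{-q}\qquad\text{for }\eta r^{-\beta}\le\ell<\eta^{1+\beta}m.$$
Multiplying by $q\ell^{q-1}$ and integrating gives
$$\int_{B_r(x_0)}|u(x,t_0)|^q\,dx\ge q\eta^{1+q}\log\big((\eta r)^\beta m\big).$$
This is the first estimate. The second follows by letting $r\uparrow\sqrt t$. $\square$

## 4. Application of the quantitative estimate I: the blow-up rate

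Throughout this section and the next, $(x_*,T)$ is a singular point. We fix $r_0>0$ such that $B_{2r_0}(x_*)\subset B_\rho(x_*)$, $r_0^{\beta+2}\|F\|_\infty\le\eta$, and $u$ is admissible on $\overline{B_{2r_0}(x_*)}\times[T-4r_0^2,t]$ for all $t<T$ close to $T$, with a fixed $K$.

**Lemma 4.1.** *There is $c_1\in(0,1)$ such that, whenever $0<r\le r_0$ and $0<T-t\le c_1r^2$,*
$$\big|\{x\in B_r(x_*):|u(x,t)|>\eta r^{-\beta}\}\big|>\eta r^n.$$

*Proof.* Put $\varrho=\sigma^{1/\beta}\eta r$, and define $c_1$ by $c_1r^2=\sigma\varrho^2$. If the claim fails, Proposition 3.1 gives
$$|u|\le(\eta r)^{-\beta}=\sigma\varrho^{-\beta}\qquad\text{on }\overline{Q_\varrho(x_*,t)}.$$
For every $t'\in[t,T)$, we have $[t'-\varrho^2,t'-\sigma\varrho^2]\subset[t-\varrho^2,t]$. Also $\varrho^{\beta+2}\|F\|_\infty\le\sigma$.

Corollary 2.3 therefore gives $|u|\le\varrho^{-\beta}$ on $Q_{\varrho/2}(x_*,t')$ for all such $t'$. This is impossible at a singular point. $\square$

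*Proof of Theorem 1.* Let
$$\mu_t(\ell)=\big|\{x\in B_\rho(x_*):|u(x,t)|>\ell\}\big|,\qquad\ell_0=\eta r_0^{-\beta},\qquad\ell_t=\eta\Big(\frac{c_1}{T-t}\Big)^{\beta/2}.$$
For $t$ close to $T$, Lemma 4.1 gives
$$\mu_t(\ell)\ge\eta^{1+q}\ell^{-q}\qquad\text{for }\ell_0\le\ell\le\ell_t.\tag{4.1}$$
Since $q\beta=n$, it follows that
$$\int_{B_\rho(x_*)}|u(x,t)|^q\,dx\ge q\eta^{1+q}\log\frac{\ell_t}{\ell_0}=\frac n2\,\eta^{1+q}\log\frac{c_1r_0^2}{T-t}.$$
The theorem holds with $c=\frac n2\eta^{1+q}$. $\square$

## 5. Application of the quantitative estimate II: Orlicz norms, profiles and the undamped equation

*Proof of Theorem 3.* For part 1, use (4.1) and integrate by parts:
$$\begin{aligned}\int_{B_\rho(x_*)}\Theta(|u(x,t)|)\,dx&\ge\Theta(\ell_0)\mu_t(\ell_0)+\int_{\ell_0}^{\ell_t}\Theta'(\ell)\mu_t(\ell)\,d\ell\\&\ge q\eta^{1+q}\int_{\ell_0}^{\ell_t}\frac{\Theta(\ell)}{\ell^{q+1}}\,d\ell.\end{aligned}$$
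The right side tends to infinity as $t\uparrow T$.

For part 2, Lemma 2.1 shows that $u$ is locally in $L^{p+1}$ up to time $T$. It also gives
$$\int_{B_r(x_*)}|u(x,t)|^2dx\le Cr^D$$
for small $r$ and $t$ close to $T$.

Let $(x,T)$ be singular and let $r$ be small. Then $\Phi(u;(x,T),r)\ge\varepsilon_0/2$. Otherwise Lemma 2.2 would apply at $(x,t)$ for all $t$ close to $T$, and $u$ would be bounded near $(x,T)$. Hence $\int_{Q_r(x,T)}|u|^{p+1}\ge cr^D$. The covering argument of Section 3 now shows that the singular points at time $T$ form a null set.

Outside this set, $u(x,t)$ converges as $t\uparrow T$ by (1.4). The upper bound for $u(\cdot,T)$ follows from Fatou's lemma. The lower bound follows from Lemma 4.1 and the reverse Fatou lemma for indicator functions on $B_r(x_*)$. $\square$

*Proof of Theorem 4.* If the weak norm is bounded by $M$ near time $T$, then $u$ satisfies condition (B) there, with $\gamma=-i\nu$, $F=g$ and $K=\max\{1,|\nu|,M\}$. The proofs of Theorems 1 and 3 used only admissibility, so their conclusions hold.

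If $\|u(t)\|_{L^q(B_\rho(x_*))}$ stayed bounded as $t\uparrow T$, the weak norm would also stay bounded. The logarithmic lower bound would then give a contradiction. $\square$

## 6. Sharpness

We prescribe a spiralling self-similar function and read off the coefficient. This device is familiar from counterexamples for parabolic equations with complex coefficients; see Mooney [Moo21].

**Proposition 6.1.** *Let $n\ge1$ and $p>1+4/n$, and let $\alpha$ be sufficiently large. There are a bounded function $\gamma$ with $\sup\operatorname{Re}\gamma<0$ and a smooth solution of $Lu=\gamma|u|^{p-1}u$ on $\mathbb R^n\times(-\infty,T)$ such that $|u|$ is comparable to $(|x|^2+T-t)^{-\beta/2}$.*

*Proof.* Put $k=(2\beta+4)/D$ and $\Lambda=8\alpha/k$. Define
$$y_1=|x|^2+\Lambda(T-t),\qquad y_2=|x|^2+(1+k)\Lambda(T-t),$$
and let $u=\mathcal Re^{i\vartheta}$, where
$$\mathcal R^2=y_1^{-\beta-1}y_2,\qquad\vartheta=-\log y_2.$$
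Since $y_1\le y_2\le(1+k)y_1$, the modulus $|u|$ is comparable to $y_1^{-\beta/2}$. Moreover,
$$|Lu|\le C_\alpha y_1^{-\beta/2-1}\le C'_\alpha|u|^p.$$
Next,
$$\operatorname{Re}(\bar uLu)=\tfrac12\partial_t\mathcal R^2+\alpha\operatorname{div}(\mathcal R^2\nabla\vartheta)-\mathcal R\Delta\mathcal R+\mathcal R^2|\nabla\vartheta|^2.$$
The last two terms are bounded by $C(n,p)\,y_1^{-\beta-1}$. With $\xi=1-|x|^2/y_1$, the first two are
$$\tfrac12\partial_t\mathcal R^2=\tfrac\Lambda2\big(\beta-k+k(\beta+1)\xi\big)y_1^{-\beta-1},$$
$$\alpha\operatorname{div}(\mathcal R^2\nabla\vartheta)=-\tfrac{k\Lambda}4\big(D-2+2(\beta+1)\xi\big)y_1^{-\beta-1}.$$
Their sum is $\Lambda\big(\frac\beta2-\frac{kD}4\big)y_1^{-\beta-1}=-\Lambda y_1^{-\beta-1}$. For large $\alpha$, we therefore have $\operatorname{Re}(\bar uLu)\le-c|u|^{p+1}$. Take $\gamma=Lu/(|u|^{p-1}u)$. $\square$

For this solution, $\int_{B_1}|u(x,t)|^qdx$ is comparable to $\log\frac1{T-t}$ as $t\uparrow T$. The value $|u(0,t)|$ is comparable to $(T-t)^{-\beta/2}$, and $|u(x,T)|=|x|^{-\beta}$. Also, $\int_{B_1}\Theta(|u(x,t)|)\,dx$ stays bounded whenever $\int_1^\infty\Theta(\ell)\ell^{-q-1}d\ell<\infty$. Thus, in the class (A), Theorems 1–3 cannot be improved except for the values of their constants.
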